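# Iterated q-Borel–Laplace summation: products and nonlinear q-difference equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Dreyfus and Zhang that Marotte–Zhang $q$-multisummation is a ring morphism. We then iterate the $q$-Laplace transform infinitely often and obtain a canonical summation compatible with all analytic operations. For real $q>1$, it sums every formal power series solution of every analytic $q$-difference equation, linear or not, in all but finitely many directions. Finitely many iterations do not suffice, even for a Riccati equation.

## 1. Introduction

### 1.1. The summation process

Fix a real number $q>1$. Write $x=e^t$, $a_+=\max(a,0)$, $\mathbb N=\{0,1,\dots\}$ and
$$G_s(t)=(2\pi s)^{-1/2}e^{-t^2/2s}.$$

A *level set* is a set of reals $\Gamma=\{0=k_0<k_1<\cdots\}$ which is either finite, with largest element $k_r>0$, or of the form $\gamma\mathbb N$. For $j\ge1$ put $s_j=1/k_j$ and $\Delta_j=s_j-s_{j+1}$, with $s_{r+1}=0$ in the finite case.

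**Definition.** A series $\hat f=\sum a_nx^n$ is *$\Gamma$-summable in the direction $d\in\mathbb R$* if there are $\varepsilon>0$, $C\geq1$ and functions $\varphi_j$, one for each positive level, holomorphic on $|\operatorname{Im}t-d|<\varepsilon$, such that
$$\varphi_1(t)=\sum a_ne^{-s_1n^2/2}e^{nt}\qquad(\operatorname{Re}t\ll0),\tag{1}$$
$$|\varphi_j(t)|\le C^j\exp\big((\operatorname{Re}t+C)_+^2/2\Delta_j\big),\tag{2}$$
$$\varphi_{j+1}(t)=\int_{\mathbb R+id}G_{\Delta_j}(t-w)\varphi_j(w)\,dw\qquad(\operatorname{Re}t<-C).\tag{3}$$

The $\varphi_j$ are determined by $\hat f$, $\Gamma$ and $d$. For finite $\Gamma$, formula (3) with $j=r$ defines the *sum* $S^d\hat f=\varphi_{r+1}$, which is holomorphic on a left half-plane. This is the $Gq$-multisummation of Marotte and Zhang [10] (see also [3, §2]) in a logarithmic variable. Their levels are the numbers $k_j\log q$. They use $n(n-1)$ in place of $n^2$, which only translates the intermediate functions.

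### 1.2. Previous results

Zhang [14] introduced summation with one level. He showed that the $q$-Euler series $\hat E=\sum(-1)^nq^{n(n-1)/2}x^n$ is summable in this sense, while $\hat E^2$ is not. Marotte and Zhang [10, Théorème 3.3.5] proved that formal solutions of *linear* analytic $q$-difference equations are multisummable. They also showed that the sum respects multiplication by *convergent* series. Zhang [16] proved that the powers of $\hat E$ are multisummable.

Dreyfus and Zhang [3, §1] conjecture that $S^d$ is a ring morphism. They prove $S^d(\hat f\hat g)=S^d\hat f\cdot S^d\hat g$ when both factors solve linear equations $L\hat y\in\mathbb C\{x\}$ whose only slope is $1$.

Formal solutions of nonlinear differential equations are multisummable, by Braaksma's theorem [1, 12]. I know of no general analogue for $q$-difference equations. The known results include:

- $q$-Gevrey bounds [13, 2] and convergence criteria [8];
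- the study of special first-order equations [11], and remarks on the need for transseries [15];
- asymptotic solutions of particular $q$-Painlevé equations, built from the Borel–Ritt theorem [5, 4];
- a $q$-Borel–Laplace analysis of $q$-Painlevé I that rests partly on numerical observations [6].

### 1.3. New results

**Theorem A.** *Let $A,B$ be finite level sets. If $\hat f$ is $A$-summable and $\hat g$ is $B$-summable in the direction $d$, then $\hat f\hat g$ is $(A+B)$-summable in that direction, and*
$$S^d(\hat f\hat g)=S^d\hat f\cdot S^d\hat g .$$

The sum does not depend on the level set (Lemma 1), so this proves the Dreyfus–Zhang conjecture. The series need not satisfy any equation, and the levels may be irrational.

Let $\mathcal O_d$ be the set of series that are $\gamma\mathbb N$-summable in the direction $d$ for some $\gamma\in\mathbb Q_{>0}/\log q$.

**Theorem B.**

1. *For $\hat f\in\mathcal O_d$, the limit $\lim_j\varphi_j(t)$ exists when $\operatorname{Im}t=d$ and $\operatorname{Re}t\ll0$. It is independent of $\gamma$, and extends to a bounded holomorphic function $S^d\hat f$ on a domain $\operatorname{Re}t+|\operatorname{Im}t|<-C$. This function is asymptotic to $\hat f$ as $\operatorname{Re}t\to-\infty$ with $|\operatorname{Im}t|\le\theta|\operatorname{Re}t|$, for every $\theta<1$.*
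2. *This summation extends Marotte–Zhang summation with rational levels.*
3. *$\mathcal O_d$ is a ring, stable under $x\mapsto q^{\pm1}x$. If $\hat f_i\in\mathcal O_d$ and $F$ is holomorphic near $(\hat f_1(0),\dots,\hat f_m(0))$, then $F(\hat f_1,\dots,\hat f_m)\in\mathcal O_d$. The map $S^d$ commutes with all these operations.*

**Theorem C.** *Let $\hat y\in\mathbb C[[x]]$ satisfy*
$$F\big(x,\hat y(x),\hat y(qx),\dots,\hat y(q^nx)\big)=0,$$
*where $F\not\equiv0$ is holomorphic near $(0,\hat y(0),\dots,\hat y(0))$. Then $\hat y\in\mathcal O_d$ for all but finitely many $d$ modulo $2\pi$, and $S^d\hat y$ solves the same equation.*

No nondegeneracy or nonresonance condition is assumed. The case $0<q<1$ follows by reversing the shifts. Non-real $q$ is not treated.

### 1.4. Method

A related process is the deformed Borel–Laplace resummation that Kashaev, Mangazeev and Mariño [7] apply to knot invariants. Their $q$-Laplace transform is an integral along a ray. They evaluate it by expanding in elementary pieces with absolutely summable coefficients [7, §4]. When the result still diverges they resum again, a step they describe as non-canonical [7, §5.4].

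We use a canonical iteration, run it infinitely often, and control it by a weighted norm on expansions in elementary pieces. We use the Gaussian kernel of [10], whereas they use a Ramanujan kernel. The two Borel transforms are related by their Hadamard residue formula. If $\tilde f$ is their Borel transform in base $Q=e^{-s_1}$, then
$$\varphi_1(t)=(Q;Q)_\infty\sum_{m\ge0}\frac{Q^m}{(Q;Q)_m}\tilde f(Q^{m-1/2}e^t).$$

The main new step is Lemma 3, a product formula that stays convergent when the ordinary convolution diverges.

## 2. Changing the variable and the levels

A translation of $t$ translates the $\varphi_j$ and the direction. Replacing $t$ by $\lambda t$, with $\lambda>0$, multiplies exponents by $\lambda$ and levels by $\lambda^2$. We therefore allow series $\sum a_ne^{n\lambda t}$, with $n\lambda$ in place of $n$ in (1), and take $d=0$ until Section 6.

**Lemma 1.** *If $\Gamma\subset\Gamma'$ are level sets, a $\Gamma$-summable series is $\Gamma'$-summable, with the same functions at the old levels. If both sets are finite, the sums agree. If only $\Gamma$ is finite, the new functions converge to the sum for real $t\ll0$.*

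*Proof.* Let $1/s$ be a new level. If $s>s_1$, use the series (1) with $s$ in place of $s_1$. It is entire, and is $O\big(\exp((\operatorname{Re}t+C')_+^2/2(s-s_1))\big)$.

If $s_{j+1}<s<s_j$, use $G_{s_j-s}*\varphi_j$. Shifting the contour to height $\operatorname{Im}t$ bounds this function by
$$C^j\Big(\frac{\Delta_j}{s-s_{j+1}}\Big)^{1/2}\exp\frac{(\operatorname{Re}t+C)_+^2}{2(s-s_{j+1})}.$$
The square roots grow at most polynomially in the new index, so (2) holds. Relation (3) and the equality of finite sums follow from $G_s*G_{s'}=G_{s+s'}$. Finally, $G_{s_r-s}*\varphi_r\to\varphi_{r+1}$ as $s\to0$, by dominated convergence. ∎

## 3. Flows

### 3.1. Weights

Fix $\mu\ge0$. For $0<p<\infty$ put
$$\Phi_p(a)=\mu a+\frac{(a-\mu p)_+^2}{2p}=\sup_{v\ge\mu}\Big(va-\frac p2(v^2-\mu^2)\Big).\tag{4}$$
The supremum also defines $\Phi_0$, which is $\mu a$ for $a\le0$ and $+\infty$ otherwise. Put $\Phi_\infty(a)=\mu a$.

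The function $\Phi_p(a)$ is jointly convex in $(p,a)$, nonincreasing in $p$, and zero at $a=0$. For $a\ge0$ it is nondecreasing in $\mu$. For $a\geq0$ and $0<p<\infty$ it lies between $a^2/2p$ and $a^2/2p+p\mu^2/2$; the upper bound holds for all real $a$. From $2uv\le u^2+v^2$ we get
$$\Phi_p(\zeta+\epsilon u)\le\Phi_{p-\epsilon}(\zeta)+\epsilon(u^2+\mu^2)/2\qquad(0\le\epsilon\le p,\ \epsilon<\infty).\tag{5}$$

Fix a level set $\Gamma$. For $k\ge0$, let $p(k)\in(0,\infty]$ be the distance from $k$ to the next larger element of $\Gamma$. For a locally finite complex measure $m$ on $\mathbb R$, let $m^+$ and $m^-$ be its restrictions to $[0,\infty)$ and $(-\infty,0)$. Put
$$N_k(m)=e^{-k\mu^2/2}\int e^{-\Phi_{p(k)}}\,d|m|.$$

The function $\zeta\mapsto(a-\zeta)^2/2\epsilon+\Phi_{p-\epsilon}(\zeta)$ is $\epsilon^{-1}$-strongly convex. By (5), its minimum is at least $\Phi_p(a)-\epsilon\mu^2/2$. Hence $G_\epsilon*e^{-\Phi_{p-\epsilon}}\le e^{\epsilon\mu^2/2-\Phi_p}$. With $p=p(k)$, this gives
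$$N_{k+\epsilon}(G_\epsilon*m)\le N_k(m)\quad(\epsilon<p),\qquad N_{k+p}\big((G_p*m)^-\big)\le N_k(m)\quad(p<\infty).\tag{6}$$

### 3.2. The space of flows

A *flow* is a sequence of measures $\psi=(\psi_k)_{k\in\Gamma}$ such that
$$\psi_0^-=0,\qquad \psi_{k_{j+1}}^-=(G_{k_{j+1}-k_j}*\psi_{k_j})^-,\qquad \|\psi\|_\mu:=\sum_j2^{-j}N_{k_j}(\psi_{k_j})<\infty .$$
For $k\notin\Gamma$ we put $\psi_k=G_{k-k_j}*\psi_{k_j}$, where $k_j$ is the preceding level. Thus a flow solves the heat equation, except that its restriction to $[0,\infty)$ is prescribed afresh at each level. By (6),
$$\sum_j2^{-j}N_{k_j}(\psi^+_{k_j})\le\|\psi\|_\mu\le2\sum_j2^{-j}N_{k_j}(\psi^+_{k_j}).\tag{7}$$
So flows form a Banach space $\mathfrak A_\mu(\Gamma)$, and $\|\psi\|_{\mu'}\le2\|\psi\|_\mu$ for $\mu'\ge\mu$.

Take finitely many finite complex measures $\nu_k$ on $[0,\infty)$, indexed by levels. The associated *elementary function* and *elementary flow* are
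$$f(t)=\sum_ke^{-kt^2/2}\int e^{at}\nu_k(da)\quad(\operatorname{Re}t\le0),\qquad \psi_K=\sum_{k\le K}G_{K-k}*\nu_k,\tag{8}$$
with $G_0=\delta_0$. The flow determines the $\nu_k$. We multiply elementary flows by multiplying their functions, that is, by convolving the measures and adding the levels.

*Elementary flows are dense.* Given $\psi$, restrict $\psi^+_{k_j}$ to $[0,n]$ for $j<n$. If $\Gamma$ is infinite, also replace $\psi^+_{k_n}$ by $0$ and continue by the ordinary heat equation. The result is elementary. Its levels beyond $k_n$ contribute at most $2^{-n}\sum_{j<n}N_{k_j}(\psi^+_{k_j})$ to the norm, which tends to $0$. By (7), these flows converge to $\psi$.

For real $k,z$, define $V_{k,z}m(\tau)=e^{z\tau+kz^2/2}m(\tau+kz)$. Then
$$V_{k,z}\delta_a=e^{za-kz^2/2}\delta_{a-kz},\qquad G_\epsilon*V_{k,z}m=V_{k+\epsilon,z}(G_\epsilon*m),\tag{9}$$
the latter wherever the integrals converge absolutely. For $z\le0$ it follows that $(U_z\psi)_k=V_{k,z}\psi_k$ satisfies the flow relations. On elementary functions, $U_z$ is $f(t)\mapsto f(t+z)$. Comparing the weights of point masses by (4) and (9) gives
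$$\|U_z\psi\|_\mu\le\|\psi\|_{\mu-z}\le2\|\psi\|_\mu\qquad(z\le0).\tag{10}$$

### 3.3. Summable series as families of flows

A *regular family* is a bounded holomorphic map $z\mapsto\psi^z\in\mathfrak A_\mu(\Gamma)$ on a disc $|z|<\rho$, such that $\psi^z=U_z\psi^0$ for real $z\le0$ and $\psi^0_0=\sum a_n\delta_{n\lambda}$. Its *series* is $\sum a_ne^{n\lambda t}$. For finite $\Gamma$ we require $\mu=0$.

The link with summability is Appell's classical transformation of the heat equation:
$$\psi^z_{k_j}(d\tau)=G_{k_j}(\tau)\,\varphi_j(\tau/k_j+z)\,d\tau\qquad(j\ge1).\tag{11}$$

**Lemma 2.** *(a) The series of a regular family is $\Gamma$-summable, with $\varphi_j$ given by (11).*

*(b) If $\hat f$ is $\Gamma$-summable, then $\hat f(t-t_0)$ is the series of a regular family for every large real $t_0$.*

*Proof.* For $0\le k<K$,
$$\frac{G_{K-k}(Kt-a)}{G_K(Kt)}=\sqrt{\frac K{K-k}}\,\exp\Big(at-\frac{kt^2}2-\frac{(a-kt)^2}{2(K-k)}\Big).\tag{12}$$
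Take $k=0$, or $k>0$ and $a=kw$. This shows that, under (11), the flow relations are exactly (1) and (3) for $t<0$. Also, with $\tau=k_jt$,
$$G_{k_j}(\tau)\,e^{-\tau^2/2p(k_j)}\,d\tau=\sqrt{k_j/2\pi}\;e^{-t^2/2\Delta_j}\,dt.$$

(b) After translation, (1) and (3) hold for $\operatorname{Re}t<2$, and (2) holds with $(\operatorname{Re}t-2)_+$ in the exponent. For $|z|<\min(\varepsilon,1)$, define $\psi^z$ by (11) and by $\psi_0^z=\sum a_ne^{n\lambda z}\delta_{n\lambda}$. A contour shift in (3) gives the flow relations. Moreover,
$$N_{k_j}\big((\psi^z_{k_j})^+\big)\le e^{-k_j\mu^2/2}C^j\sqrt{k_j}\,(1+\Delta_j),$$
with an integrable majorant independent of $z$. For infinite $\Gamma$ these bounds are summable when $\mu$ is large. So the family is regular.

(a) First let $\psi$ be any flow. For $\tau<0\le a$ we have $G_p(\tau-a)\le G_p(\tau)e^{-a^2/2p}$. Induction on $j$ therefore gives
$$|\psi_{k_j}(\tau)|\le\sum_{l<j}G_{k_j-k_l}(\tau)\,e^{k_{l+1}\mu^2/2}N_{k_l}(\psi_{k_l})\qquad(\tau<0).$$
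By (12), for $t<0$,
$$\frac{|\psi_{k_j}(k_jt)|}{G_{k_j}(k_jt)}\le\sum_{l<j}\Big(\frac{k_{l+1}}{k_{l+1}-k_l}\Big)^{1/2}e^{(k_{l+1}\mu^2-k_lt^2)/2}N_{k_l}(\psi_{k_l}).\tag{13}$$

For a regular family, define measures $\varphi_j^z$ by $\psi^z_{k_j}(\tau)=G_{k_j}(\tau)\varphi_j^z(\tau/k_j)$. Then $\varphi_j^z(t)=\varphi_j^0(t+z)$ for real $z\le0$. Use (13) on the negative half-line and the norm on the positive half-line. The total variation of $\varphi^z_j$ on $(t-1,t+1)$ is then at most
$$M_j(t)=C^j\exp\big((t+1)_+^2/2\Delta_j\big),$$
uniformly in $z$.

By Cauchy's inequalities in $z$, the $n$-th distributional derivative of $\varphi_j^0$ has variation at most $n!\rho^{-n}M_j(t)$ on that interval. So $\varphi_j^0$ is smooth, and its $n$-th derivative at $t$ is $O\big((n+1)!\rho^{-n}M_j(t)\big)$. Its Taylor series extend it to $|\operatorname{Im}t|<\rho/2$, with the bound (2). ∎

## 4. The product formula

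Let $\psi,\chi$ be elementary flows for level sets $A,B$, either both finite or both equal to $\mathbb N$. Let $\Theta=\psi\chi$, and fix $K\in A+B$.

Let $0=\kappa_0<\dots<\kappa_m=K$ be the points $\kappa\in[0,K]$ with $\kappa\in A$ or $K-\kappa\in B$. Call $i$ a *corner* if both conditions hold at $\kappa_i$. Put
$$\alpha_i=\psi_{\kappa_i},\qquad\beta_i=\chi_{K-\kappa_i},\qquad\epsilon_i=\kappa_i-\kappa_{i-1}.$$
For $\tau\in\mathbb R$ define half-lines
$$I_i=\begin{cases}(-\infty,0)&\kappa_i\in A,\\(-\infty,\tau]&\text{otherwise,}\end{cases}\qquad J_i=\begin{cases}(-\infty,\tau]&K-\kappa_i\in B,\\(-\infty,0)&\text{otherwise.}\end{cases}$$
Note that $I_i=J_i$ unless $i$ is a corner.

**Lemma 3.** *We have*
$$\Theta_K=\sum_{i\text{ corner}}\big(\alpha_i^+*\beta_i^+-\alpha_i^-*\beta_i^-\big)+\sum_{i=1}^mH_i(\tau)\,d\tau,\tag{14}$$
*where*
$$H_i(\tau)=\iint G_{\epsilon_i}(\tau-a-b)\big[\mathbf 1_{I_i}(\tau-b)-\mathbf 1_{J_{i-1}}(a)\big]\,\alpha_{i-1}(da)\,\beta_i(db).$$

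*Proof.* By bilinearity and Fubini's theorem, we may take the functions $e^{a_0t-kt^2/2}$ and $e^{b_0t-k't^2/2}$, with $k\in A$, $k'\in B$ and $a_0,b_0\ge0$. If $k+k'>K$, both sides vanish. If $k+k'=K$, both equal $\delta_{a_0+b_0}$.

Otherwise $k=\kappa_u$ and $K-k'=\kappa_v$ with $u<v$, and $\Theta_K$ has density $G_{K-k-k'}(\tau-a_0-b_0)$. Divide every density in (14) by this one. Let $X_i$ be the position at time $\kappa_i$ of a Brownian bridge with $X_u=a_0$ and $X_v=\tau-b_0$.

The term $H_i$ becomes $\mathbb P(X_i\in I_i)-\mathbb P(X_{i-1}\in J_{i-1})$ for $u<i\le v$, and vanishes for other $i$. A corner term vanishes unless $u\le i\le v$, and then becomes
$$\mathbb P(0\le X_i\le\tau)-\mathbb P(\tau<X_i<0)=\mathbb P(X_i\in J_i)-\mathbb P(X_i\in I_i).$$
The sum telescopes to $\mathbb P(X_v\le\tau)-\mathbb P(X_u<0)=1$. ∎

**Lemma 4.** *Let $A,B$ be finite and $\mu=0$. Let $p,p',P$ be the distances from $\kappa_{i-1}$, $K-\kappa_i$, $K$ to the next larger elements of $A$, $B$, $A+B$ respectively. Wherever the bracket in $H_i$ is nonzero,*
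$$\Phi_p(a)+\Phi_{p'}(b)-\frac{(\tau-a-b)^2}{2\epsilon_i}\le\Phi_P(\tau).\tag{15}$$

*Proof.* Write $\epsilon=\epsilon_i$, so that $p,p'\ge\epsilon$. Let $e_0,e_1\in\{0,\tau\}$ be the endpoints of $J_{i-1}$ and $I_i$. A nonzero bracket forces $(a-e_0)(\tau-b-e_1)\le0$. Hence, for some $\theta\in[0,1]$,
$$\zeta:=(1-\theta)e_0+\theta e_1=(1-\theta)a+\theta(\tau-b).$$
With $u=(a+b-\tau)/\epsilon$, this says $a=\zeta+\theta\epsilon u$ and $b=\tau-\zeta+(1-\theta)\epsilon u$. By (5), the left side of (15) is at most
$$\Phi_{p-\theta\epsilon}(\zeta)+\Phi_{p'-(1-\theta)\epsilon}(\tau-\zeta).$$
With $\zeta=(1-\theta)e_0+\theta e_1$, this is a convex function of $\theta$. It suffices to bound it at the two endpoints.

- Let $\theta=0$ and $K-\kappa_{i-1}\in B$. The value is $\Phi_p(\tau)$.
- Let $\theta=0$ and $K-\kappa_{i-1}\notin B$. Then $\kappa_{i-1}\in A$ and $p'>\epsilon$. The value is $\Phi_{p'-\epsilon}(\tau)$.
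- Let $\theta=1$ and $\kappa_i\in A$. The value is $\Phi_{p'}(\tau)$.
- Let $\theta=1$ and $\kappa_i\notin A$. Then $K-\kappa_i\in B$ and $p>\epsilon$. The value is $\Phi_{p-\epsilon}(\tau)$.

In each case the subscript $\sigma$ is positive, and either $\sigma=\infty$ or $K+\sigma\in A+B$. So $\sigma\ge P$ and $\Phi_\sigma\le\Phi_P$. ∎

**Proof of Theorem A.** Take $\mu=0$. At a corner $i$, the distances from $\kappa_i$ and $K-\kappa_i$ to the next levels of $A$ and $B$ are both at least $P$. By convexity, $\Phi_P(a)+\Phi_P(b)\le\Phi_P(a+b)$ when $a,b$ have the same sign. These facts bound the corner terms in (14), and Lemma 4 bounds the others. With (6) we obtain
$$\int e^{-\Phi_P(\tau)-|\tau|}\,d|\Theta_K|\le C\|\psi\|_0\|\chi\|_0\qquad(K\in A+B).$$
By (9), $N_K\big((V_{K,-1}\Theta_K)^+\big)$ is at most $e^{2K}$ times this integral. By (7), the map $(\psi,\chi)\mapsto U_{-1}(\psi\chi)$ therefore extends to a bounded bilinear map
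$$\Pi:\mathfrak A_0(A)\times\mathfrak A_0(B)\to\mathfrak A_0(A+B).$$
By density, $\Pi(U_z\psi,U_z\chi)=U_z\Pi(\psi,\chi)$ for $z\le0$, and $\Pi(\psi,\chi)_0=V_{0,-1}(\psi_0*\chi_0)$.

After a translation, $\hat f$ and $\hat g$ are the series of regular families, by Lemma 2(b). Applying $\Pi$ gives a regular family with series $(\hat f\hat g)(t-1)$. By Lemma 2(a), $\hat f\hat g$ is $(A+B)$-summable.

To compare the sums, for a flow with top level $k_r$ and real $t<0$ put
$$S\psi(t)=e^{-k_rt^2/2}\int e^{t\tau}\psi_{k_r}(d\tau).$$
This functional is continuous, since $|S\psi(t)|\le2^r\|\psi\|_{-t}\le2^{r+1}\|\psi\|_0$. On an elementary flow it equals $f(t)$. Hence $S\Pi(\psi,\chi)(t)=S\psi(t-1)\,S\chi(t-1)$ for all flows. For a regular family, (11) gives $S\psi^0=\varphi_{r+1}$. The identity theorem finishes the proof. ∎

## 5. Infinitely many levels

By a dilation we take $\Gamma=\mathbb N$. Write $\mathfrak A_\mu=\mathfrak A_\mu(\mathbb N)$ and $\Phi=\Phi_1$.

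**Proposition 5.** *For every $\mu\ge0$, the product of elementary flows extends to $\mathfrak A_\mu$, and*
$$\|\psi\chi\|_\mu\le2\|\psi\|_\mu\|\chi\|_\mu.\tag{16}$$

*Proof.* In (14) every index is now a corner. The bracket has modulus $1$ on the set $Z$ where $a,b>\tau$ or $a,b\le\tau$, and vanishes elsewhere. The weighted kernel of $H_i$ is
$$e^{-\mu^2/2+\Phi(a)+\Phi(b)-\Phi(\tau)}\,G_1(\tau-a-b).$$
Subtract $\mu$ from each of $a,b,\tau$. This preserves $Z$ and turns the kernel into
$$\mathcal K=G_1(\tau-a-b)\,e^{(a_+^2+b_+^2-\tau_+^2)/2}.$$

For $\tau\ge0$ we have $\mathcal K\le(2\pi)^{-1/2}e^{-(\tau-a)(\tau-b)}$. Its integral in $\tau$ over $Z$ is at most $1/\sqrt2$.

For $\tau<0$ put $u=\min(a,0)+\min(b,0)-\tau$, so that $a+b-\tau=a_++b_++u$. On $Z$, either $a_+=b_+=0$ or $u\ge0$. In both cases $\mathcal K\le G_1(u)$, whose integral is at most $1$.

Treating the corner terms as before, we get
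$$N_K(\Theta_K)\le\sum_{i+j=K}N_i(\psi_i)N_j(\chi_j)+2\sum_{i+j=K-1}N_i(\psi_i)N_j(\chi_j).$$
Multiply by $2^{-K}$, sum over $K$, and use density. ∎

**Proposition 6.** *Let $\Omega=\{\operatorname{Re}t<0,\ \operatorname{Re}t^2>\mu^2+2\}$. The map from elementary flows to their functions extends to a continuous algebra morphism $S$ from $\mathfrak A_\mu$ to the bounded holomorphic functions on $\Omega$. On $\Omega$,*
$$S\psi(t)=\int_{[0,|\operatorname{Re}t|)}e^{at}\psi_0(da)+O\big(|e^{-t^2/2}|\big).\tag{17}$$
*For real $t\le-\mu-2$, we have $\psi_j(jt)/G_j(jt)\to S\psi(t)$ as $j\to\infty$.*

*Proof.* For an elementary flow and $t\in\Omega$, the quantity $e^{-jt^2/2}\int e^{t\tau}\psi_j^-(d\tau)$ is $0$ at $j=0$. It tends to $f(t)$, because the $\psi_j^+$ have bounded mass. Telescoping gives
$$f(t)=\sum_{j\ge0}e^{-jt^2/2}\int W(a,t)\,\psi_j(da),$$
where
$$W(a,t)=e^{-t^2/2}\int_{-\infty}^0e^{t\tau}G_1(\tau-a)\,d\tau-\mathbf 1_{a<0}\,e^{at}.$$
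Note that $|e^{t\tau}|G_1(\tau-a)=e^{-a^2/2}e^{(a+\operatorname{Re}t)\tau}G_1(\tau)$. If $a\ge|\operatorname{Re}t|$, estimate the integral directly. Otherwise estimate the complementary integral over $\tau\ge0$. This gives
$$\big|W(a,t)-\mathbf 1_{0\le a<|\operatorname{Re}t|}\,e^{at}\big|\le|e^{-t^2/2}|\,e^{-a^2/2}.$$
We have $\Phi(a)\le(a^2+\mu^2)/2$ for all $a$, and $\Phi(a)\le a|\operatorname{Re}t|$ for $0\le a\le|\operatorname{Re}t|$. So $|W|\le2e^{-\Phi(a)}$, and the $j$-th term is at most $2e^{-j(\operatorname{Re}t^2-\mu^2)/2}N_j(\psi_j)$. Thus $|f|\le2\|\psi\|_\mu$ on $\Omega$. The extension and (17) follow.

For elementary flows, the last assertion follows from (12) by dominated convergence. For $t\le-\mu-2$, (13) bounds the functionals $\psi_j(jt)/G_j(jt)$ by $e^{\mu^2/2}\|\psi\|_\mu$, uniformly in $j$. So the assertion extends by density. ∎

Let $\mathfrak R_\mu$ be the Banach space of regular families with fixed $\rho$ and $\lambda$, normed by the supremum over $z$. Each $U_z$ with $z\le0$ is an algebra endomorphism, by density. So $\mathfrak R_\mu$ is an algebra satisfying (16). Passing to the series is a ring morphism, continuous in each coefficient.

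For $a\ge0$ we have $\partial_\mu\Phi(a)=\min(a,\mu)$. Also, $N_k$ contains the factor $e^{-k\mu^2/2}$. So (7) shows, for every $\psi\in\mathfrak R_{\mu_0}$ whose series has no constant term, that
$$\|\psi\|_\mu\to0\qquad(\mu\to\infty).\tag{18}$$

**Proof of Theorem B.** Lemma 2 and Proposition 6 give the limit and its holomorphic extension. Lemma 1 gives independence of $\gamma$, and part 2.

For the asymptotics, note that $a^2/2+a\operatorname{Re}t$ decreases on $[0,|\operatorname{Re}t|]$. The part $a\ge M$ of the integral in (17) is therefore at most
$$e^{M\operatorname{Re}t+M^2/2}\int e^{-a^2/2}\,d|\psi_0|.$$
In the stated sectors, $e^{-t^2/2}$ is smaller than every power of $e^t$.

For part 3, stability under $x\mapsto q^{\pm1}x$ is translation invariance. By Lemmas 1 and 2, after a common change of variable, the $\hat f_i-\hat f_i(0)$ are the series of elements of a single $\mathfrak R_\mu$. By (16) and (18), the Taylor series of $F$ at these elements converges in $\mathfrak R_\mu$ for large $\mu$. Apply Lemma 2(a) and the continuous morphism $S$. ∎

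## 6. Nonlinear equations

### 6.1. Inverting a first-order factor

Fix $h>0$ and an integer $\kappa\ge1$. On sequences of measures, define $(T\psi)_k=V_{k-\kappa,-h}\psi_k$. At level $0$ this is the operator
$$\hat f(t)\mapsto e^{\kappa h^2/2}e^{-\kappa ht}\hat f(t-h).$$

**Lemma 7.** *Let $\mathcal C$ be a bounded open set with closure in $\{|c|>2\}\setminus\mathbb R_{>0}$. For all large $\mu$, all $c\in\mathcal C$ and all $\psi\in\mathfrak A_\mu$, the equation $\eta-cT\eta=\psi$ has a unique solution $\eta=R_c\psi$ in $\mathfrak A_\mu$.*

*The operator $R_c$ is holomorphic in $c$, and its norm is bounded independently of $c$ and $\mu$. If $z\le0$ and $c'=ce^{-\kappa hz}\in\mathcal C$, then $U_zR_c=R_{c'}U_z$.*

*Proof.* We solve level by level, using $\Phi'(s)=\max(\mu,s)$.

*Levels $k<\kappa$.* Put $j=\kappa-k$. Then $T^{-1}\delta_a=e^{ha+jh^2/2}\delta_{a+jh}$, and
$$ha+\frac{jh^2}2=\frac1j\int_a^{a+jh}s\,ds\le\Phi(a+jh)-\Phi(a).$$
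So $T^{-1}$ does not increase $N_k$. The unique solution of finite norm is
$$\eta_k=-\sum_{n\ge1}c^{-n}T^{-n}\psi_k,\qquad N_k(\eta_k)\le N_k(\psi_k).$$

*Level $\kappa$.* Here $T$ is multiplication by $e^{-h\tau}$, so $\eta_\kappa=\psi_\kappa/(1-ce^{-h\tau})$. The denominator is bounded away from $0$, uniformly for $c\in\mathcal C$. On $\tau<0$, $\eta_\kappa$ is again given by the series above.

At levels $k\le\kappa$, the restriction of $T^{-n}m$ to $\tau<0$ depends only on $m^-$. By (9) and (6), $\eta$ therefore satisfies the flow relations up to level $\kappa$.

*Levels $k>\kappa$.* Put $j=k-\kappa$. The flow relation, together with the equation on $\tau\ge0$, reads
$$\eta_k=(G_1*\eta_{k-1})^-+\psi_k^++c\,(T\eta_k)^+.$$
Now $T\delta_a=e^{-ha-jh^2/2}\delta_{a+jh}$, and only $a\ge-jh$ contributes to the restriction to $[0,\infty)$. So $m\mapsto c(Tm)^+$ has norm at most $|c|e^{jh^2/2-\mu jh}$. For large $\mu$ this is at most $1/4$, for all $j\ge1$. Hence $\eta_k$ exists, is unique, and satisfies
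$$N_k(\eta_k)\le\tfrac43\big(N_{k-1}(\eta_{k-1})+N_k(\psi_k)\big).$$
At these levels $(Tm)^-$ depends only on $m^-$. By (9) and induction, the equation also holds on $\tau<0$:
$$(\eta-cT\eta)_k=G_1*(\eta-cT\eta)_{k-1}=G_1*\psi_{k-1}=\psi_k.$$

Since $4/3<2$, summing with weights $2^{-k}$ gives the uniform bound. Each $\eta_k$ is holomorphic in $c$, and the bounds give a summable majorant, so $R_c$ is holomorphic. The last assertion follows from $U_zT=e^{-\kappa hz}TU_z$ and uniqueness. ∎

### 6.2. Proof of Theorem C

Steps 1–3 are formal. They follow the usual preparation for theorems of Maillet type [9, 13].

**Step 1: a nondegenerate equation.** Put $Dy(x)=y(x/q)$. Subtract the constant term from $\hat y$ and replace $x$ by $q^{-n}x$. This gives a nonzero $F\in\mathbb C\{x,y_0,\dots,y_n\}$ with $F(x,\hat y,D\hat y,\dots,D^n\hat y)=0$. Choose such a relation with $n$ minimal.

Suppose all derivatives $\partial_{y_0}^jF$ vanished along $\hat y$. By Taylor's formula, every coefficient of $F$ as a series in $y_0$ would vanish at $(x,D\hat y,\dots,D^n\hat y)$. This contradicts minimality, or forces $F=0$ if $n=0$. Replacing $F$ by one of these derivatives, we may assume that the linearisation
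$$\hat L=\sum_j\hat b_jD^j,\qquad\hat b_j=\partial_{y_j}F(x,\hat y,\dots,D^n\hat y),$$
has $\hat b_0\ne0$.

**Step 2: formal factorisation.** There are an integer $\omega\ge1$, numbers $c_i\in\mathbb C^\times$ and $\kappa_i\in\mathbb Z$, and series $\hat u_i\in1+\xi\mathbb C[[\xi]]$ in $\xi=x^{1/\omega}$, such that
$$\hat L=\hat b_0\prod_{i=1}^m\hat u_i^{-1}(1-c_i\xi^{-\kappa_i}D)\,\hat u_i,\qquad m\le n.\tag{19}$$

This is classical (compare [10, §3]); we recall the argument. If $\hat L$ has positive degree, choose $\alpha\in\mathbb Q$ so that the least valuation among the $\hat b_jx^{j\alpha}$ is attained at least twice. Enlarge $\omega$ so that $\omega\alpha\in\mathbb Z$. The lowest-order part of $\sum\hat b_j(\beta x^\alpha D)^j$ is $x^vP(\beta D)$, for a polynomial $P$ with a nonzero root.

Let $\beta$ be a nonzero root of least modulus. Then $P(\beta q^{-l/\omega})\ne0$ for all $l\ge1$, so this operator annihilates some $w\in1+\xi\mathbb C[[\xi]]$. By Euclidean division, $w(1-\beta^{-1}x^{-\alpha}D)w^{-1}$ is a right factor of $\hat L$. Induction on the degree gives (19).

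**Step 3: a fixed-point equation.** Choose an integer $M$ larger than $\operatorname{val}\hat b_0$ and $\sum|\kappa_i|$, with $|c_i|q^{-M}\le1/4$ for all $i$. Let $y_*$ be the part of $\hat y$ of degree less than $2M$. Write $\hat y=y_*+x^M\hat w$, so that $\hat w\in x^M\mathbb C[[x]]$.

In (19), replace $\hat b_0$ and $\hat u_i$ by polynomial truncations $b_0$ and $u_i$. Take them long enough that the resulting operator $L$ agrees with $\hat L$ modulo $x^M$. Taylor's formula gives
$$F\big(x,(D^j(y_*+x^Mw))_j\big)=L(x^Mw)+x^{2M}H_0(\xi,w,\dots,D^nw),$$
with $H_0$ convergent. Dividing by $b_0x^M$, we get
$$\prod_{i=1}^m(u_i^{-1}\Lambda_iu_i)\,\hat w=\xi H(\xi,\hat w,\dots,D^n\hat w),\qquad\Lambda_i=1-c_iq^{-M}\xi^{-\kappa_i}D,$$
with $H$ convergent.

Each $\Lambda_i$ is injective on $\mathbb C[[\xi]]$. It has a right inverse $R_i$ there which does not lower valuations. This inverse is a geometric series in $1-\Lambda_i$ if $\kappa_i\le0$, and in $(1-\Lambda_i)^{-1}$ if $\kappa_i>0$. By the choice of $M$, all partial products applied to $\hat w$ lie in $\mathbb C[[\xi]]$. Hence $\hat w$ is a fixed point of
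$$\mathcal T(w)=(u_m^{-1}R_mu_m)\cdots(u_1^{-1}R_1u_1)\big(\xi H(\xi,w,\dots,D^nw)\big).\tag{20}$$
It is the only one in $\xi\mathbb C[[\xi]]$, because $\mathcal T$ is a $\xi$-adic contraction.

**Step 4: solving in $\mathfrak R_\mu$.** Assume that
$$\kappa_id/\omega\not\equiv\arg c_i\pmod{2\pi}\qquad\text{whenever }\kappa_i>0.\tag{21}$$
This excludes finitely many $d\in[0,2\pi)$. That is enough, since summability of $\hat y$ depends only on $d$ modulo $2\pi$.

Put $h=\sqrt{\omega^{-1}\log q}$, and introduce a new variable $t$ by $\xi=\xi_0e^{ht}$, with $\arg\xi_0=d/\omega$. Then $D$ is the shift $t\mapsto t-h$. Use regular families with $\lambda=h$. On them $D^j$ acts as $U_{-jh}$, with norm at most $2$ by (10).

We lift each $R_i$ to $\mathfrak R_\mu$, with norm bounded as $\mu\to\infty$.

- If $\kappa_i\le0$, then $\|1-\Lambda_i\|\le1/2$ for large $\mu$, by (10), (16) and (18). So the geometric series converges.
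- If $\kappa_i>0$, then $\Lambda_i=1-cT$ with $\kappa=\kappa_i$ and $c=c_iq^{-M}\xi_0^{-\kappa}e^{-\kappa h^2/2}$. By (21), $c\notin\mathbb R_{>0}$. Choose $|\xi_0|$ so small that $|c|>2$ for all these factors, and then choose $\rho$ small. By Lemma 7, $\psi^z\mapsto R_{ce^{-\kappa hz}}\psi^z$ preserves regular families and is the required lift.

By (18), $\|\xi\|_\mu\to0$ and $\|u_i^{\pm1}-1\|_\mu\to0$. By (16), the map $w\mapsto H(\xi,w,\dots,D^nw)$ is bounded and Lipschitz on a small ball about $0$ in $\mathfrak R_\mu$. The radius and both constants are independent of large $\mu$. Because of the factor $\xi$ in (20), $\mathcal T$ is a contraction of this ball for large $\mu$.

Iterating $\mathcal T$ from $0$ gives a fixed point whose series has no constant term. That series is a formal fixed point of (20), so it equals $\hat w$. Thus $\hat y=y_*+x^M\hat w$ is the series of a regular family. By Lemma 2(a), in the variable $\log x$ it is $\gamma\mathbb N$-summable in the direction $d$, with $\gamma=1/(\omega\log q)$. By part 3 of Theorem B, its sum satisfies the original equation. ∎

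## 7. Two examples

**The $q$-Painlevé I equation.** Joshi and Olde Daalhuis [6] study the divergent solution $\hat v=1+x+\cdots$ of
$$x\,v(qx)\,v(x)^2\,v(x/q)=v(x)-1.$$
After applying $D$, the coefficients $\hat b_0,\hat b_1,\hat b_2$ have leading terms $x/q,\,-1,\,x/q$. In (19) we may take $\omega=1$, $\kappa_1=-1$, $\kappa_2=1$ and $c_2=q$. By (21), $\hat v$ is summable to a true solution in every direction $d\notin2\pi\mathbb Z$.

**Infinitely many levels are necessary.** Since $x\hat E(qx)+\hat E(x)=1$, the series $\hat y=1/\hat E$ solves the Riccati equation
$$x\,y(x)+y(qx)=y(x)\,y(qx).$$

**Proposition 8.** *For $|d|<\pi$, the series $1/\hat E$ lies in $\mathcal O_d$. It is not $\Gamma$-summable in the direction $d$ for any finite $\Gamma$.*

*Proof.* Put $s=\log q$. For $|d|<\pi$, the series $\hat E$ is $\{0,1/s\}$-summable, with the entire sum
$$E(t)=\int_{\mathbb R}\frac{G_s(t-w)}{1+e^{w-s/2}}\,dw,\qquad|E(t)|\le e^{(\operatorname{Im}t)^2/2s}.$$
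Theorem B gives the first assertion.

Suppose $1/\hat E$ were summable with finitely many levels. By Theorem A, $E$ would have no zeros in some left half-plane. For large $r$, the functions $u_r(t)=r^{-2}\log|E(rt)|$ would then be harmonic on $\operatorname{Re}t<-1$, and locally uniformly bounded above. They tend to $0$ where $|\operatorname{Im}t|<|\operatorname{Re}t|$, by Theorem B. By Harnack's inequality and unique continuation, they tend to $0$ locally uniformly on the whole half-plane.

On the other hand, the residue theorem gives
$$|E(t+2\pi i)-E(t)|=2\pi\,|G_s(t-s/2+i\pi)|.$$
At $t_0=4e^{2\pi i/3}$ this implies
$$\liminf_{r\to\infty}\ \max\big(u_r(t_0),\,u_r(t_0+2\pi i/r)\big)\ge4/s>0,$$
a contradiction. ∎
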